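\documentclass[12pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\usepackage{cite}
\usepackage{times}

\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\O{\Omega}
\def\dist{{\rm dist}}
\def\diam{{\rm diam}}
\def\dx{{\,\rm d}x}
\def\dy{{\,\rm d}y}
\def\dmu{{\,\rm d}\mu}
\newcommand{\bu}{{\bf u}}
\newcommand{\bv}{{\bf v}}
\newcommand{\br}{{\bf r}}
\newcommand{\bh}{{\bf h}}
\newcommand{\by}{{\bf y}}
\newcommand{\one}{{\bf 1}}
\newcommand{\R}{{\mathbb R}}

\title[Korn Inequalities on Gromov Hyperbolic Domains]{Necessary and Sufficient Conditions for Classical and Fractional Korn Inequalities on Simply Connected and Gromov Hyperbolic Domains}
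\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{26D10, 46E35, 74B05, 30L10.}

\begin{document}

\begin{abstract}
We characterize the bounded simply connected planar domains on which the traction problem of linear elasticity is well posed, and those on which its spectrum is discrete. No regularity of the boundary is assumed. The conditions involve only areas, centroids and moments of inertia, and they determine the Korn--Poincar\'e constant up to an absolute factor. We obtain them from a characterization of the $(q,p)$ Korn--Poincar\'e inequality for arbitrary measures and $1<p\le q<\infty$, valid for the classical and the truncated fractional strain on all bounded Gromov hyperbolic domains in $\R^n$. On these domains we also prove that the Korn inequality always holds modulo an explicit family of hinge rotations, characterize the bounded weights for which it holds without them, and describe the range of the divergence. Finally, we show that well-posedness is not a bi-Lipschitz invariant of simply connected domains.
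\end{abstract}

\maketitle

\section{Introduction}

Consider a bounded domain $\O\subset\R^n$, $n\ge2$, an exponent $1<p<\infty$ and a displacement $\bu:\O\to\R^n$ with linearized strain $\varepsilon(\bu)=\frac12(\nabla\bu+\nabla\bu^T)$. Let $RM$ be the space of fields $Ax+b$ with $A$ skew-symmetric. We are interested in the \emph{Korn inequality}
\begin{equation}\label{eq:korn}
\inf_{\br\in RM}\|\nabla(\bu-\br)\|_{L^p(\O)}\le C\|\varepsilon(\bu)\|_{L^p(\O)}
\end{equation}
and in \emph{Korn--Poincar\'e inequalities}, the basic one being
\begin{equation}\label{eq:KP2}
\inf_{\br\in RM}\|\bu-\br\|_{L^2(\O)}\le C\|\varepsilon(\bu)\|_{L^2(\O)}.
\end{equation}
On regular domains \eqref{eq:KP2} is a by-product of \eqref{eq:korn}. However, it holds on many domains where \eqref{eq:korn} fails, and it is the one that decides solvability. Indeed, the traction problem has a solution for every balanced body force in $L^2$ if and only if \eqref{eq:KP2} holds, and the free body has a discrete spectrum if and only if the corresponding embedding is compact.

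Both inequalities have nonlocal versions, motivated by peridynamics. Let $\delta(x)=\dist(x,\partial\O)$, $0<s<1$, $0<\tau<1$ and $\beta\in\R$. As in \cite{ADDLO}, we use the weighted truncated seminorms
\begin{align}
|\bu|_{W}^p&=\int_\O\int_{B(x,\tau\delta(x))}\frac{|\bu(y)-\bu(x)|^p}{|y-x|^{n+sp}}\,\delta(x)^{p\beta}\dy\dx,\label{eq:W}\\
|\bu|_{X}^p&=\int_\O\int_{B(x,\tau\delta(x))}\frac{|(\bu(y)-\bu(x))\cdot(y-x)|^p}{|y-x|^{n+sp+p}}\,\delta(x)^{p\beta}\dy\dx.\label{eq:X}
\end{align}
To treat the classical case at the same time, for $s=1$ we set $|\bu|_W=\|\delta^\beta\nabla\bu\|_{L^p(\O)}$ and $|\bu|_X=\|\delta^\beta\varepsilon(\bu)\|_{L^p(\O)}$.

We first review what is known. Inequality \eqref{eq:korn} holds on John domains \cite{ADM}. Jiang and Kauranen \cite{JK2} proved the converse under the separation property of \cite{BK}, and in particular for simply connected planar domains. The fractional Korn inequality was proved for $C^1$ domains in \cite{HMMS}. Acosta, Drelichman, Dur\'an, L\'opez-Garc\'ia and Ojea \cite{ADDLO} obtained it on uniform domains and, in truncated and weighted form, on John domains. Endpoint exponents, more general kernels and nonlinear versions on Lipschitz and uniform domains are treated in \cite{MS,Scott,HM}.

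Outside the John class the results are of a different nature. Weighted Korn inequalities are available for H\"older domains, $s$-John domains and cusps \cite{ADL,JK1,AO,LGO}, and some particular weights are admissible on every domain \cite{DMRT,LG14}. Weck \cite{Weck} proved compactness for boundaries that are H\"older of exponent larger than $1/2$, while Nazarov \cite{Naz} found continuous spectrum for sufficiently sharp peaks. These works give sufficient conditions, or sharp exponents within a family of model domains. For scalar functions there are necessary and sufficient conditions, due to Maz'ya \cite{Maz} in terms of capacities and to Evans and Harris \cite{EH} for ridged domains. Maz'ya's method rests on truncation, which is not available for $\varepsilon(\bu)$. To our knowledge, no geometric criterion for \eqref{eq:KP2} was known even for Jordan domains.

In this work we give such a criterion for all bounded Gromov hyperbolic domains. This class contains the simply connected planar domains, the uniform domains and their quasiconformal images \cite{BHK}. We show that the Whitney cubes $Q_t$ of such a domain can be arranged in a tree whose shadows $W_t=\bigcup_{u\succeq t}Q_u$ satisfy
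\begin{equation}\label{eq:sep_intro}
\O\cap\partial W_t\subset\overline{KQ_t}
\end{equation}
for a fixed $K$. For John domains one has the stronger property $W_t\subset KQ_t$ \cite{LG18}. Under \eqref{eq:sep_intro} a shadow may be very large, but it is attached to the rest of the body through a neck of the size of $Q_t$. It can therefore be rotated at a cost that depends only on $Q_t$, and this makes the local-to-global argument reversible.

Let $x_t$ and $\ell_t$ be the center and the edge-length of $Q_t$, let $c_t$ be the centroid of $W_t$, and let $I_t=\int_{W_t}|x-c_t|^2\dx$. We prove that a bounded simply connected planar domain supports \eqref{eq:KP2} \emph{if and only if} there is $M$ such that, for every vertex $a$,
\begin{equation}\label{eq:criterion_intro}
\sum_{t\succeq a}\Big(1+\frac{|c_t-x_t|^2}{\ell_t^2}\Big)|W_t|^2\le M|W_a|
\qquad\text{and}\qquad
\sum_{t\succeq a}\frac{I_t^2}{\ell_t^2}\le MI_a.
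\end{equation}
The spectrum is discrete if and only if the least $M$ admissible at $a$ tends to zero with $\ell_a$ (Theorem \ref{thm:traction}). The position of the centroids is essential: \eqref{eq:KP2} may hold on a simply connected domain and fail on a bi-Lipschitz image of it (Theorem \ref{thm:example}). Hence no bi-Lipschitz invariant condition, such as a scalar isocapacitary inequality, can replace \eqref{eq:criterion_intro}.

Our main result, Theorem \ref{thm:KP}, is the general form of this criterion. It determines, up to a constant factor, the norm of the embedding into $L^q(\mu)$ of the fields with finite $|\bu|_X$, for every measure $\mu$, every $0<s\le1$ and all $1<p\le q<\infty$. Two tree conditions appear when $p\le2$, and three when $p>2$. The same conditions govern the corresponding estimate of nonlinear elasticity. We also prove that the Korn inequality holds on all these domains once the rotations of the shadows are subtracted (Theorem \ref{thm:hinges}), which contains the truncated inequalities of \cite{ADDLO}. In addition, we characterize the bounded weights for which it holds without this correction (Theorem \ref{thm:weights}) and the data for which the divergence equation is solvable (Theorem \ref{thm:div}). For simply connected planar domains and $\beta\ge s-1$, none of the comparison constants depends on the domain. We do not treat the range $q<p$, nor domains without a tree satisfying \eqref{eq:sep_intro}.

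\section{A discrete bending inequality on trees}\label{sec:trees}

The discrete model of a scalar Poincar\'e inequality is a Hardy inequality on a tree. In elasticity each vertex carries a rotation, whose effect at a point depends on the lever arm, and the resulting operator is not positive. In this section we compute its norm. We write $A\lesssim B$ for $A\le CB$, and $A\approx B$ for a two-sided estimate. Here the constants depend only on $n$, $p$ and $q$.

Let $\Gamma$ be a locally finite tree with root $t_0$. We write $t\preceq u$ if $t$ lies on the path from $t_0$ to $u$, and $t_p$ for the parent of $t$. Given positive numbers $k_t$, we put
\[
\|\theta\|=\Big(\sum_{t\in\Gamma}k_t|\theta_t|^p\Big)^{1/p},\qquad \sigma_t=k_t^{1-p'},\qquad p'=\frac p{p-1}.
\]
The following scalar result is well known, see \cite{ARS,COV}. We include its short proof.

\begin{lemma}\label{lem:hardy}
Let $\{E_t\}_{t\in\Gamma}$ be sets of finite measure $N_t$ in a measure space, with $E_u\subset E_t$ if $u\succeq t$, and $E_u\cap E_t=\emptyset$ if $u$ and $t$ are not comparable. Given $\lambda_t\ge0$, let $C_q$ be the best constant in $\|\sum_t\theta_t\lambda_t\one_{E_t}\|_{L^q}\le C_q\|\theta\|$. If $1<p\le q<\infty$, then
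\begin{equation}\label{eq:hardy_a}
C_q\approx\sup_{a:\,N_a>0}N_a^{-1/q'}\Big(\sum_{t\succeq a}\sigma_t\lambda_t^{p'}N_t^{p'}\Big)^{1/p'}.
\end{equation}
If $p>2$ and $\lambda_t\equiv1$, then
\begin{equation}\label{eq:hardy_b}
C_2\approx\Big(\sum_t\sigma_tN_t^{p'}\Big(\sum_{v\preceq t}\sigma_vN_v^{p'-1}\Big)^{\frac p{p-2}}\Big)^{\frac{p-2}{2p}}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\langle g\rangle_t$ be the average of $g\ge0$ on $E_t$. The maximal operator $\mathcal Mg=\sup_t\langle g\rangle_t\one_{E_t}$ is bounded on $L^r$ for $r>1$. By duality, $C_q$ is the best constant in
\begin{equation}\label{eq:dual}
\sum_t\sigma_t\lambda_t^{p'}N_t^{p'}\langle g\rangle_t^{p'}\le C_q^{p'}\|g\|_{L^{q'}}^{p'}.
\end{equation}
Call $H$ the right-hand side of \eqref{eq:hardy_a}. Taking $g=\one_{E_a}$ gives $H\le C_q$. Conversely, the minimal vertices with $\langle g\rangle_t>2^j$ correspond to disjoint subsets of $\{\mathcal Mg>2^j\}$. Since $p'\ge q'$, the left-hand side of \eqref{eq:dual} is bounded by a multiple of
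\[
H^{p'}\sum_j2^{jp'}|\{\mathcal Mg>2^j\}|^{p'/q'}\lesssim H^{p'}\|\mathcal Mg\|_{L^{q'}}^{p'},
\]
and \eqref{eq:hardy_a} follows.

For \eqref{eq:hardy_b}, let $\Psi=\sum_t\sigma_tN_t^{p'-1}\one_{E_t}$ and $\alpha=(2/p')'=2(p-1)/(p-2)$. The left-hand side of \eqref{eq:dual} is at most $\int(\mathcal Mg)^{p'}\Psi$, and for $g=(\mathcal Mh)^{1/p'}$, $h\ge0$, it is at least $\int h\Psi$. Hence $C_2^{p'}\approx\|\Psi\|_{L^\alpha}$. We conclude by using $(\sum_ia_i)^\alpha\approx\sum_ia_i(\sum_{j\le i}a_j)^{\alpha-1}$, $a_i\ge0$, along each branch.
\end{proof}

Now let $\{Q_t\}_{t\in\Gamma}$ be a Borel partition of a bounded set $\O\subset\R^n$, and let $\mu$ be a finite Borel measure on $\O$. The \emph{shadow} of $t$ is $W_t=\bigcup_{u\succeq t}Q_u$. Its mass, centroid and moments of inertia are
\begin{gather*}
m_t=\mu(W_t),\qquad c_t=\frac1{m_t}\int_{W_t}x\dmu,\\
I_t=\int_{W_t}|x-c_t|^2\dmu,\qquad J_t=\min_{c\in\R^n}\int_{W_t}|x-c|^q\dmu.
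\end{gather*}
Vertices with $m_t=0$ play no role and are omitted. Given points $x_t\in\R^n$ and numbers $\ell_t\ge0$, we consider the operators
\[
T_0\theta(x)=\sum_t\theta_t\ell_t\one_{W_t}(x),\qquad T_1\theta(x)=\sum_t\theta_t(x-x_t)\one_{W_t}(x),
\]
and denote by $\|T_i\|$ the best constant in $\|T_i\theta\|_{L^q(\mu)}\le C\|\theta\|$. The sums are finite at each point, so by Fatou's lemma it is enough to consider finitely supported $\theta$. Define
\begin{align}
H_1(a)&=m_a^{-1/q'}\Big(\sum_{t\succeq a}\sigma_t\big(\ell_t+|c_t-x_t|\big)^{p'}m_t^{p'}\Big)^{1/p'},\label{eq:H1}\\
H_2(a)&=J_a^{-1/q'}\Big(\sum_{t\succeq a}\sigma_tJ_t^{p'}\Big)^{1/p'},\label{eq:H2}\\
H_3(a)&=m_a^{\frac1q-\frac12}\Big(\sum_{t\succeq a}\sigma_tI_t^{p'}\Big(\sum_{a\preceq v\preceq t}\sigma_vI_v^{p'-1}\Big)^{\frac p{p-2}}\Big)^{\frac{p-2}{2p}}\quad\text{if }p>2.\label{eq:H3}
\end{align}
We set $H_2(a)=0$ if $J_a=0$, $H_3(a)=0$ if $p\le2$, and $H_i=\sup_aH_i(a)$.

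\begin{theorem}\label{thm:tree}
If $1<p\le q<\infty$, then $\|T_0\|+\|T_1\|\approx H_1+H_2+H_3$.
\end{theorem}

\begin{proof}
\emph{Step 1: splitting at the centroids.} Write $T_1=T'+T''$, where
\[
T'\theta=\sum_t\theta_t(c_t-x_t)\one_{W_t},\qquad T''\theta=\sum_t\theta_t(x-c_t)\one_{W_t}.
\]
Testing the adjoints of $T_0$ and of each component of $T_1$ on $\one_{W_a}$ gives $H_1\lesssim\|T_0\|+\|T_1\|$. By \eqref{eq:hardy_a}, $\|T_0\|+\|T'\|\lesssim H_1$. Thus it suffices to prove that $\|T''\|\approx H_2+H_3$.

\emph{Step 2: a martingale.} Let $\mathcal F_j$ be generated by the shadows of generation $j$ and the Borel subsets of the sets $Q_t$ of earlier generations. Put
\[
\Delta_t=(x-c_t)\one_{Q_t}+\sum_{u:\,u_p=t}(c_u-c_t)\one_{W_u},\qquad V_t^2=\sum_{u\succeq t}|\Delta_u|^2.
\]
The function $\Delta_t$ is supported in $W_t$ and has mean zero, and the sums of the $\Delta_t$ over each generation are martingale differences for this filtration. Since $(x-c_t)\one_{W_t}=\sum_{u\succeq t}\Delta_u$, we have
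\[
T''\theta=\sum_u\Theta_u\Delta_u,\qquad\text{where }\Theta_u=\sum_{t\preceq u}\theta_t.
\]
Burkholder's square function inequality \cite{Bur} gives
\begin{equation}\label{eq:square}
\|T''\theta\|_q\approx\Big\|\Big(\sum_u\Theta_u^2|\Delta_u|^2\Big)^{1/2}\Big\|_q,\qquad
\|V_t\|_q^q\approx\int_{W_t}|x-c_t|^q\dmu\approx J_t.
\end{equation}
In particular, we may assume that $\theta\ge0$.

For $j\in\mathbb Z$, let $F_j$ be the set of minimal vertices with $\Theta_t>2^j$, and let $Y_j=2^j\sum_{t\in F_j}V_t$. Define $\theta^j\ge0$ as the sequence whose sums along paths are $\min\{(\Theta_u-2^{j-1})_+,2^{j-1}\}$. These sums equal $2^{j-1}$ on the subtrees rooted at $F_j$. Moreover $\sum_j\theta^j=\theta$, so that
\begin{equation}\label{eq:trunc}
\Big(\sum_j\|\theta^j\|^q\Big)^{1/q}\le\Big(\sum_j\|\theta^j\|^p\Big)^{1/p}\le\|\theta\|.
\end{equation}

\emph{Step 3: the role of $H_2$.} By definition, $J_t\ge\sum_{u_p=t}J_u$. Hence there are intervals $E_t\subset\R$ of length $J_t$, nested as in Lemma \ref{lem:hardy}. The operator $S\theta=\sum_t\theta_t\one_{E_t}$, with values in $L^q(\R)$, has norm comparable to $H_2$. Since $\{S\theta>2^j\}=\bigcup_{t\in F_j}E_t$,
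\[
\|S\theta\|_q^q\approx\sum_j2^{jq}\sum_{t\in F_j}J_t\approx\sum_j\|Y_j\|_q^q.
\]
By \eqref{eq:square}, $\|Y_j\|_q\lesssim\|T''\theta^j\|_q$. Together with \eqref{eq:trunc} this yields $H_2\lesssim\|T''\|$. In the other direction,
\begin{equation}\label{eq:Y}
\|Y_j\|_q\lesssim\|S\theta^j\|_q\lesssim H_2\|\theta^j\|.
\end{equation}
We also record that, by summing over the level sets of $\Theta$,
\begin{equation}\label{eq:dominated}
\sum_u\Theta_u^q\nu_u\lesssim H_2^q\|\theta\|^q\qquad\text{whenever }\nu_u\ge0\text{ and }\sum_{u\succeq t}\nu_u\lesssim J_t\text{ for all }t.
\end{equation}

Suppose that $p\le2$. We have $\sum_u\Theta_u^2|\Delta_u|^2\lesssim\sum_jY_j^2\le(\sum_jY_j^p)^{2/p}$. The triangle inequality in $L^{q/p}$, \eqref{eq:Y} and \eqref{eq:trunc} give
\[
\|T''\theta\|_q^p\lesssim\sum_j\|Y_j\|_q^p\lesssim H_2^p\|\theta\|^p,
\]
which settles this case.

\emph{Step 4: the case $p>2$.} Let $\iota_u=\|\Delta_u\|_2^2$, so that $\sum_{u\succeq t}\iota_u=I_t$, and let $e=(q/2)'$. We apply \eqref{eq:hardy_b} on the subtree rooted at $a$, with the measure $\iota$. It shows that $H_3^2$ is comparable to the best constant $C$, uniform in $a$, in
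\begin{equation}\label{eq:localL2}
\sum_{u\succeq a}\Big(\sum_{a\preceq t\preceq u}\theta_t\Big)^2\iota_u\le Cm_a^{1/e}\|\theta\|^2.
\end{equation}
If $\theta$ is supported in that subtree, the left-hand side is $\|T''\theta\|_2^2\le m_a^{1/e}\|T''\theta\|_q^2$. Therefore $H_3\lesssim\|T''\|$.

For the converse we use the Burkholder--Rosenthal inequality \cite{Bur}, which here reads
\[
\|T''\theta\|_q\lesssim\Big(\sum_u\Theta_u^q\|\Delta_u\|_q^q\Big)^{1/q}+\Big\|\sum_u\Theta_u^2\frac{\iota_u}{m_u}\one_{W_u}\Big\|_{q/2}^{1/2}.
\]
As $q>2$, we have $\sum_{u\succeq t}\|\Delta_u\|_q^q\le\|V_t\|_q^q$, so \eqref{eq:dominated} bounds the first term. For the second we must estimate $\sum_u\Theta_u^2\iota_u\langle g\rangle_u$, where $g\ge0$, $\|g\|_{L^e(\mu)}=1$, and $\langle g\rangle_u$ is the average on $W_u$.

Let $\mathcal G$ be the family of principal vertices of $g$. It contains $t_0$ and, with each $a$, the minimal $u\succ a$ such that $\langle g\rangle_u>2\langle g\rangle_a$. The shadows of these $u$ carry at most half of the mass of $W_a$, so $\sum_{a\in\mathcal G}\langle g\rangle_a^em_a\le2\|\mathcal Mg\|_e^e\lesssim1$. Let $\pi(u)$ be the last element of $\mathcal G$ on the path from $t_0$ to $u$, and set
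\[
\theta^{(a)}=\theta\one_{\{\pi=a\}},\qquad Z_a=\sum_{\pi(u)=a}|\Delta_u|^2.
\]
If $\pi(u)=a$, then $\langle g\rangle_u\le2\langle g\rangle_a$ and $\Theta_u\le\Theta_a+\sum_{a\preceq t\preceq u}\theta_t^{(a)}$. By \eqref{eq:localL2} and H\"older's inequality,
\begin{align*}
\sum_u\Theta_u^2\iota_u\langle g\rangle_u&\lesssim\sum_{a\in\mathcal G}\langle g\rangle_am_a^{1/e}\Big(\Theta_a^2\|Z_a\|_{q/2}+H_3^2\|\theta^{(a)}\|^2\Big)\\
&\lesssim\Big(\sum_{a\in\mathcal G}\Theta_a^q\int Z_a^{q/2}\dmu\Big)^{2/q}+H_3^2\Big(\sum_{a\in\mathcal G}\|\theta^{(a)}\|^q\Big)^{2/q}.
\end{align*}
The last term is at most $H_3^2\|\theta\|^2$, because $p\le q$. Since $\sum_{a\in\mathcal G,\,a\succeq t}Z_a^{q/2}\le V_t^q$, the first one is $\lesssim H_2^2\|\theta\|^2$ by \eqref{eq:dominated}.
\end{proof}

\begin{remark}
For $p=q=2$, a testing condition for $T_1$ can also be derived from the matrix Carleson embedding theorem of Culiuc and Treil \cite{CT}. The need for an extra condition above the exponent $2$ resembles the result of Lai and Treil \cite{LT} on paraproducts. To see that $H_3$ cannot be dropped, let $W_t$ run over the dyadic subintervals of $[0,1)$ of generation $j\le N$, with Lebesgue measure, $p=q>2$, $x_t=c_t$, $\ell_t=0$ and $k_t=J_t$. Then $H_1=0$ and $H_2\approx1$, while $\theta_t=2^j$ gives $\|\theta\|\approx N^{1/p}$ and $\|T_1\theta\|_2\approx N^{1/2}$.
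\end{remark}

\section{Gromov hyperbolic domains and separating trees}\label{sec:domains}

Let $\O\subset\R^n$ be a bounded domain and fix $\kappa\ge10$. Our Whitney decomposition $\{Q_t\}_{t\in\Gamma}$ consists of the maximal half-open dyadic cubes $Q\subset\O$ with $\dist(Q,\partial\O)\ge\kappa\,\diam(Q)$. These cubes form a partition of $\O$, and
\[
\kappa\,\diam(Q_t)\le\dist(Q_t,\partial\O)\le(2\kappa+2)\diam(Q_t).
\]
From now on $x_t$ is the center of $Q_t$ and $\ell_t$ is its edge-length. Two cubes are \emph{neighbors} if their closures meet, and then their edge-lengths differ at most by a factor $2$. The balls $B_t=B(x_t,3\,\diam(Q_t))$ have bounded overlap, $B_t$ contains the neighbors of $Q_t$, and $\delta\approx\ell_t$ on $B_t$. Joining neighbors by edges we obtain a connected graph of bounded degree, whose distance we denote by $\rho$.

\begin{definition}\label{def:tree}
A \textbf{$K$-separating tree} for $\O$ is a rooted tree with vertex set $\Gamma$ such that
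\begin{enumerate}
\item $\ell_t\le K\ell_{t_0}$ for every $t$;
\item $\rho(t,t_p)\le K$ for every $t\ne t_0$;
\item if $Q_u$ and $Q_v$ are neighbors, $u\succeq t$ and $v\not\succeq t$, then $Q_u\subset KQ_t$.
\end{enumerate}
\end{definition}

Property (3) implies \eqref{eq:sep_intro}. A John domain has a tree in which parents are neighbors and $W_t\subset KQ_t$ (see \cite{LG18} and \cite[Lemma 3.3]{ADDLO}), and such a tree is separating.

\begin{definition}[See \cite{BHK}]
A domain is \textbf{Gromov hyperbolic} if it is a Gromov hyperbolic metric space for the quasihyperbolic metric, whose length element is $|{\rm d}x|/\delta(x)$.
\end{definition}

On a simply connected planar domain, Koebe's theorem shows that the quasihyperbolic and hyperbolic metrics are comparable with absolute constants. Thus all these domains are Gromov hyperbolic with the same constant.

Assume that $\O$ is Gromov hyperbolic. The Whitney graph is quasi-isometric to the quasihyperbolic metric, with constants depending on $n$ and $\kappa$, so it is hyperbolic as well. Let $Q_{t_0}$ be a largest cube, $|t|=\rho(t,t_0)$, and $(u|v)=\frac12(|u|+|v|-\rho(u,v))$. There is an integer $h\ge1$, depending only on $n$, $\kappa$ and the hyperbolicity constant of $\O$, such that
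\begin{equation}\label{eq:hyp}
(u|v)\ge\min\{(u|w),(w|v)\}-h\qquad\text{for all }u,v,w\in\Gamma.
\end{equation}
Put $\epsilon=h^{-1}\log2$. By the usual chain construction \cite[Section 2.2]{BS}, there is a metric $d_*$ on $\Gamma$ with
\begin{equation}\label{eq:visual}
\tfrac14e^{-\epsilon(u|v)}\le d_*(u,v)\le e^{-\epsilon(u|v)}\qquad\text{for }u\ne v.
\end{equation}
For each $t\ne t_0$ fix a neighbor $t^-$ with $|t^-|=|t|-1$. For $i\le|t|$, let $t[i]$ be the vertex at distance $i$ from $t_0$ obtained by iterating this map. Since $(t|t[i])=i$, two applications of \eqref{eq:hyp} give
\begin{equation}\label{eq:fellow}
(u|v)\ge i\quad\Longrightarrow\quad\rho(u[i],v[i])\le4h.
\end{equation}

The tree $t\mapsto t^-$ need not be separating, since several of its branches may run side by side along a corridor. The next lemma allows us to merge such branches. Its proof is a discrete modulus estimate, in the spirit of the proof of the separation property in \cite{BHK}.

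\begin{lemma}\label{lem:modulus}
Given $D\ge1$ and $0<\eta<1$, there is an integer $m\ge D$, depending only on $n,\kappa,h,D,\eta$, with the following property. Suppose that $j\ge0$ and that $u_0,\dots,u_N$ satisfy
\[
|u_i|=j+m,\qquad\rho(u_{i-1},u_i)\le D,\qquad\ell_{u_i}\ge\eta\,\ell_{u_i[j]}.
\]
Then $\rho(u_0[j],u_N[j])\le4h$.
\end{lemma}

\begin{proof}
The constants in this proof do not depend on $m$. By \eqref{eq:fellow}, it is enough to show that $(u_0|u_N)\ge j$. Suppose that this fails, and shorten the sequence so that $N$ is the first index for which it fails. Let $a=u_0[j]$. Since $(u_{N-1}|u_N)\ge j$, \eqref{eq:fellow} gives $\rho(a,u_i[j])\le8h$ for all $i$. Hence
\begin{equation}\label{eq:near_a}
|x_{u_i[j]}-x_a|\lesssim\ell_a\qquad\text{and}\qquad\ell_{u_i}\gtrsim\eta\ell_a.
\end{equation}

By \eqref{eq:visual}, $d_*(u_0,u_N)\ge\frac14e^{-\epsilon j}$. Choose $\lambda$ uniformly at random in $(0,\frac14e^{-\epsilon j})$, and let $U$ be the first $u_i$ with $d_*(u_0,u_i)\ge\lambda$. Then
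\[
\lambda\le d_*(u_0,U)\le\lambda+e^{-\epsilon(j+m-D/2)}.
\]
For $j\le|t|=k\le j+m$, let $\mathbb P_t$ be the probability that $U[k]=t$. Any two vertices with $u[k]=v[k]=t$ satisfy $(u|v)\ge k$, and so $d_*(u,v)\le e^{-\epsilon k}$. Therefore the values of $\lambda$ for which $U[k]=t$ lie in an interval of length $\lesssim e^{-\epsilon k}$. The numbers $\mathbb P_t$ add up to one on each level, so we obtain
\begin{equation}\label{eq:prob}
\mathbb P_t\lesssim e^{-\epsilon(|t|-j)}\qquad\text{and}\qquad\sum_t\mathbb P_t^{n/(n-1)}\lesssim1.
\end{equation}

For $R\ge2$, let
\[
f(x)=\log\big(1+\min\{|x-x_a|/\ell_a,R\}\big),\qquad g_t=|f(x_t)-f(x_{t^-})|.
\]
For $x\in B_t$ we have $\diam(B_t)\lesssim\delta(x)\lesssim\ell_a+|x-x_a|$. Thus $\ell_a+|x-x_a|$ is comparable to a constant on $B_t$. Either $g_t=0$, or $B_t$ meets $B(x_a,R\ell_a)$. In the latter case $Q_t\subset B(x_a,CR\ell_a)$ and $g_t^n\lesssim\int_{Q_t}(\ell_a+|x-x_a|)^{-n}\dx$. Consequently $\sum_tg_t^n\lesssim\log R$. Summing along the path from $U[j]$ to $U$, and using \eqref{eq:near_a}, \eqref{eq:prob} and H\"older's inequality, we get
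\[
\mathbb Ef(x_U)\le C+\sum_t\mathbb P_tg_t\lesssim(\log R)^{1/n}.
\]
As $n\ge2$, we can fix $R$, independent of $m$, so that $|x_U-x_a|<R\ell_a$ with probability at least $1/2$. By \eqref{eq:near_a}, at most $C(R/\eta)^n$ of the vertices $u_i$ have their center in this ball, and each has probability $\lesssim e^{-\epsilon m}$. This is impossible if $m$ is large.
\end{proof}

\begin{theorem}\label{thm:separating}
Every bounded Gromov hyperbolic domain has a $K$-separating tree, with $K$ depending only on $n$, $\kappa$ and the hyperbolicity constant. For simply connected planar domains, $K$ depends only on $\kappa$.
\end{theorem}

\begin{proof}
Take $D=12h$, $\eta=2^{-20h-1}$, and $m$ as in Lemma \ref{lem:modulus}. Let $\Gamma_j=\{t:|t|=jm\}$. We call $u\in\Gamma_{j+1}$ \emph{large} if $\ell_u\ge\eta\ell_{u[jm]}$. Two large vertices of $\Gamma_{j+1}$ are equivalent if they are joined by a sequence of large vertices of $\Gamma_{j+1}$ with steps of length at most $D$. In each class choose a representative $u^*$, and set $u_p=u^*[jm]$ for all its members. For every other vertex with $jm<|u|\le(j+1)m$, set $u_p=u[jm]$. This defines a tree rooted at $t_0$. By Lemma \ref{lem:modulus},
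\begin{equation}\label{eq:parent}
\rho(u_p,u[jm])\le4h,
\end{equation}
so (1) and (2) of Definition \ref{def:tree} hold.

Let $u,v\in\Gamma_{j+1}$ with $\rho(u,v)\le D$. We claim that
\begin{equation}\label{eq:claim}
\rho(u_p,v_p)\le D,\qquad\text{and}\qquad\ell_u\le\tfrac12\ell_{u_p}\ \text{ if }u_p\ne v_p.
\end{equation}
Since $(u|v)\ge jm$, the first assertion follows from \eqref{eq:fellow} and \eqref{eq:parent}. If $u_p\ne v_p$, then some $w\in\{u,v\}$ is not large. As $\rho(w[jm],u_p)\le8h$, we get $\ell_u\le2^D\ell_w\le2^{D+8h}\eta\ell_{u_p}=\frac12\ell_{u_p}$.

Now let $u,v,t$ be as in (3). We may assume that $u\ne t$. Then $t$ has children, so $t\in\Gamma_i$ for some $i$ with $im<|u|$. Let $k\ge i$ be the largest integer with $km\le\min\{|u|,|v|\}$. For $j\le k$, let $u_j\preceq u$ and $v_j\preceq v$ be the ancestors lying in $\Gamma_j$. Either $|u|=|v|=km$, or $(u|v)\ge km$. In both cases $\rho(u[km],v[km])\le4h$, and \eqref{eq:parent} gives $\rho(u_k,v_k)\le D$. By \eqref{eq:claim}, $\rho(u_j,v_j)\le D$ for all $j\le k$.

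Since $u_i=t\ne v_i$, we have $u_j\ne v_j$ for $i\le j\le k$. The second part of \eqref{eq:claim} then gives $\ell_{u_j}\le2^{i-j}\ell_t$. By (2), $|x_{u_{j+1}}-x_{u_j}|\lesssim\ell_{u_j}$ and $Q_u\subset B(x_{u_k},C\ell_{u_k})$. Summing the geometric series we obtain $Q_u\subset KQ_t$.
\end{proof}

\section{Some preliminary results on rigid motions and hinges}\label{sec:prelim}

In this section and the next one we fix $1<p<\infty$, $0<s\le1$, $0<\tau<1$ and $\kappa=10/\tau$, with $\tau=1/2$ when $s=1$. This choice ensures that $B_t\subset B(x,\tau\delta(x))$ for every $x\in B_t$. We assume that $\O$ is a bounded domain with a $K$-separating tree, for instance a Gromov hyperbolic or a John domain. We abbreviate $Q_0=Q_{t_0}$ and $\ell_0=\ell_{t_0}$, and set
\begin{equation}\label{eq:k}
\gamma=\beta+1-s,\qquad k_t=\ell_t^{n+p\gamma},\qquad\sigma_t=k_t^{1-p'}.
\end{equation}
We assume that either $\gamma\ge0$ or, as in \cite{ADDLO}, $-(n-\dim_A\partial\O)/p<\gamma<0$, where $\dim_A$ is the Assouad dimension. In the second case $\dist(\cdot,\partial\O)^{p\gamma}$ is an $A_1$ weight on $\R^n$ \cite{DILTV}, and hence it is doubling. Constants depend only on $n,p,q,s,\tau,\beta,K$ and, if $\gamma<0$, on this doubling constant.

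\begin{lemma}\label{lem:basic}
For $a_t\ge0$ and $\bv\in C^\infty(\O)^n$ we have
\begin{align}
\int_\O\Big(\sum_ta_t\one_{3KQ_t}\Big)^p\delta^{p\gamma}\dx&\lesssim\sum_tk_ta_t^p,\label{eq:boman}\\
|\bv|_X&\lesssim\|\delta^\gamma\varepsilon(\bv)\|_{L^p(\O)}.\label{eq:smooth}
\end{align}
\end{lemma}

\begin{proof}
For a doubling measure, $\|\sum_ta_t\one_{3KQ_t}\|_p\lesssim\|\sum_ta_t\one_{Q_t}\|_p$, by duality and the maximal theorem (see \cite{Boj}). This is \eqref{eq:boman} when $\gamma<0$. When $\gamma\ge0$ we use that $\delta\lesssim\ell_t$ on $3KQ_t$, and apply the same inequality to $\ell_t^\gamma a_t$ with Lebesgue measure.

In \eqref{eq:smooth} we may assume that $s<1$. We have
\[
|(\bv(x+\xi)-\bv(x))\cdot\xi|^p\le|\xi|^{2p}\int_0^1|\varepsilon(\bv)(x+\lambda\xi)|^p\,{\rm d}\lambda.
\]
Insert this in \eqref{eq:X} and substitute $z=x+\lambda\xi$. Then $\delta(z)\approx\delta(x)$ and $|\xi|\lesssim\delta(z)$, and the integral in $\xi$ is $\lesssim\delta(z)^{p(1-s)}$.
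\end{proof}

Let $|\cdot|_{W^{s,p}(B)}$ and $|\cdot|_{X^{s,p}(B)}$ be the seminorms obtained by integrating the kernels in \eqref{eq:W} and \eqref{eq:X} over $B\times B$ without weight, with the usual meaning if $s=1$. We use the local norms
\[
\|f\|_t=\ell_t^\beta\big(|f|_{W^{s,p}(B_t)}+\ell_t^{-s}\|f\|_{L^p(B_t)}\big).
\]
By scaling, for every matrix $A$ and vector $b$,
\begin{equation}\label{eq:affine}
\|A(x-x_t)+\ell_tb\|_t^p\approx\ell_t^{p(\beta-s)}\|A(x-x_t)+\ell_tb\|_{L^p(Q_t)}^p\approx k_t(|A|+|b|)^p.
\end{equation}
We write $|\bu|_W=\|G\bu\|_{L^p(\O)}$, where $G\bu(x)^p$ is the inner integral in \eqref{eq:W}, and $G\bu=\delta^\beta|\nabla\bu|$ if $s=1$. If $\zeta$ is supported in $2Q_t$ and $|\zeta|+\ell_t|\nabla\zeta|\lesssim1$, then the standard product estimate gives
\begin{equation}\label{eq:cutoff}
|\zeta f|_W\lesssim\ell_t^\beta|\zeta f|_{W^{s,p}(\R^n)}\lesssim\|f\|_t.
\end{equation}
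Here we used that $\delta(x)\approx\ell_t$ whenever $B(x,\tau\delta(x))$ meets $2Q_t$.

Let $P_t$ be the $L^2(Q_t)$-orthogonal projection onto $RM$, extended to $L^1(Q_t)^n$. Given $\bu\in W^{s,p}_{loc}(\O)^n$, we define skew-symmetric matrices $A_t$ and vectors $b_t$ by
\begin{equation}\label{eq:coeff}
P_t\bu-P_{t_p}\bu=A_t(x-x_t)+\ell_tb_t,
\end{equation}
where the term $P_{t_p}\bu$ is absent if $t=t_0$. By telescoping,
\begin{gather}
\bu=\sum_t(\bu-P_t\bu)\one_{Q_t}+\sum_t\big(A_t(x-x_t)+\ell_tb_t\big)\one_{W_t},\label{eq:telescope}\\
\omega(\bu):=\sum_t(\nabla P_t\bu)\one_{Q_t}=\sum_tA_t\one_{W_t}.\label{eq:omega}
\end{gather}

\begin{lemma}\label{lem:analysis}
For $\bu\in W^{s,p}_{loc}(\O)^n$ we have
\begin{equation}\label{eq:analysis}
\sum_t\|\bu-P_t\bu\|_t^p+\sum_{t\ne t_0}k_t(|A_t|+|b_t|)^p\lesssim|\bu|_X^p.
\end{equation}
Moreover, for every measurable $w$ with $0\le w\le1$,
\begin{equation}\label{eq:rotation}
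\|G\bu\|_{L^p(w\dx)}+|\bu|_X\approx\|\delta^\gamma\omega(\bu)\|_{L^p(w\dx)}+|\bu|_X.
\end{equation}
\end{lemma}

\begin{proof}
On a ball $B$ one has $\inf_{\br\in RM}|\bu-\br|_{W^{s,p}(B)}\lesssim|\bu|_{X^{s,p}(B)}$, with a scale invariant constant. This is the classical Korn inequality if $s=1$, and \cite[Theorem 1.3]{HMMS} if $s<1$. Together with the Poincar\'e inequality it gives $\br\in RM$ with $\|\bu-\br\|_t\lesssim\ell_t^\beta|\bu|_{X^{s,p}(B_t)}$. Since $P_t\br=\br$ and $P_t$ is bounded in $L^p(Q_t)$, \eqref{eq:affine} shows that
\[
e_t:=\|\bu-P_t\bu\|_t\lesssim\ell_t^\beta|\bu|_{X^{s,p}(B_t)}.
\]
The choice of $\kappa$ and the bounded overlap give $\sum_te_t^p\lesssim|\bu|_X^p$.

If $t$ and $v$ are neighbors, then $Q_t\subset B_t\cap B_v$, and \eqref{eq:affine} gives $\|P_t\bu-P_v\bu\|_t\lesssim e_t+e_v$. Following a chain of neighbors, we get
\begin{equation}\label{eq:chain}
\|P_t\bu-P_v\bu\|_t\le C_N\sum_{\rho(a,t)\le N}e_a\qquad\text{if }\rho(t,v)\le N.
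\end{equation}
With $v=t_p$ and $N=K$ this proves \eqref{eq:analysis}.

Take a partition of unity $\{\psi_v\}$ with $\psi_v$ supported in $2Q_v$ and $|\nabla\psi_v|\lesssim\ell_v^{-1}$. For $x\in Q_t$, the ball $B(x,\tau\delta(x))$ meets $2Q_v$ only if $\rho(v,t)\lesssim1$. Applying \eqref{eq:cutoff} to each $\psi_v(\bu-P_t\bu)$, and then \eqref{eq:chain}, we find that
\[
\sum_t\int_{Q_t}G(\bu-P_t\bu)^p\dx\lesssim\sum_te_t^p\lesssim|\bu|_X^p.
\]
On $Q_t$ we have $|G\bu-G(P_t\bu)|\le G(\bu-P_t\bu)$ and $G(P_t\bu)\approx\delta^\gamma|\omega(\bu)|$. This gives \eqref{eq:rotation}.
\end{proof}

So far we have not used property (3) of the tree. It serves to go back from sequences to fields. Choose $\chi_t\in C_c^\infty(3KQ_t)$ with $0\le\chi_t\le1$, $\chi_t=1$ on $2KQ_t$ and $|\nabla\chi_t|\lesssim\ell_t^{-1}$, and let
\[
\varphi_t=(1-\chi_t)\one_{W_t}.
\]
By \eqref{eq:sep_intro}, $\varphi_t$ vanishes near $\O\cap\partial W_t$. Hence $\varphi_t\in C^\infty(\O)$ and $|\nabla\varphi_t|\lesssim\ell_t^{-1}\one_{3KQ_t}$. Also, $\varphi_t=0$ on $Q_0$. For skew-symmetric $A$, we call $\varphi_tA(x-x_t)$ a \emph{hinge rotation}.

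\begin{lemma}\label{lem:synthesis}
Let $\{M_t\}$ be skew-symmetric matrices and $\bh=\sum_t\varphi_tM_t(x-x_t)$. Then $\bh\in C^\infty(\O)^n$ and
\[
|\bh|_X^p+\Big\|\delta^\gamma\Big(\omega(\bh)-\sum_tM_t\one_{W_t}\Big)\Big\|_{L^p(\O)}^p\lesssim\sum_tk_t|M_t|^p.
\]
\end{lemma}

\begin{proof}
The sum is locally finite, since each vertex has finitely many ancestors. Put $F=\sum_t|M_t|\one_{3KQ_t}$. Only the derivatives of the $\varphi_t$ contribute to the strain, so $|\varepsilon(\bh)|\lesssim F$. On $Q_a$, the field $\bh$ differs from the rigid motion $\sum_{t\preceq a}M_t(x-x_t)$ by $\sum_{t\preceq a}\chi_tM_t(x-x_t)$, whose gradient is $\lesssim F$. By the Poincar\'e inequality on $Q_a$,
\[
\Big|\nabla P_a\bh-\sum_{t\preceq a}M_t\Big|\lesssim\frac1{|Q_a|}\int_{Q_a}F\dx.
\]
The result follows from Jensen's inequality and Lemma \ref{lem:basic}.
\end{proof}

\section{Weighted Korn and Korn--Poincar\'e inequalities}\label{sec:main}

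We keep the assumptions of Section \ref{sec:prelim}. Our first theorem says that hinge rotations are the only obstruction to the Korn inequality.

\begin{theorem}\label{thm:hinges}
Let $\O$ be a bounded domain with a $K$-separating tree. Every $\bu\in W^{s,p}_{loc}(\O)^n$ with $|\bu|_X<\infty$ can be written as
\begin{equation}\label{eq:decomposition}
\bu=\br+\bv+\sum_{t\ne t_0}\varphi_tA_t(x-x_t),
\end{equation}
where $\br\in RM$, the field $\bv$ and the skew-symmetric matrices $A_t$ depend linearly on $\bu$, and
\begin{equation}\label{eq:hinges}
|\bv|_W^p+\sum_{t\ne t_0}k_t|A_t|^p\lesssim|\bu|_X^p.
\end{equation}
The reverse inequality holds for every field of the form \eqref{eq:decomposition}.
\end{theorem}

\begin{proof}
Take $\br=P_{t_0}\bu$ and $A_t$ as in \eqref{eq:coeff}. Let $\bh$ be the sum in \eqref{eq:decomposition} and $\bv=\bu-\br-\bh$. By \eqref{eq:omega},
\[
\omega(\bv)=\sum_{t\ne t_0}A_t\one_{W_t}-\omega(\bh).
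\]
Lemma \ref{lem:synthesis} and \eqref{eq:analysis} give $|\bv|_X+\|\delta^\gamma\omega(\bv)\|_p\lesssim|\bu|_X$. Then \eqref{eq:hinges} follows from \eqref{eq:rotation} with $w=1$. The reverse inequality follows from $|\bv|_X\le|\bv|_W$ and Lemma \ref{lem:synthesis}.
\end{proof}

\begin{remark}\label{rem:john}
If $W_t\subset KQ_t$ for all $t$, then every $\varphi_t$ vanishes and we obtain $\inf_{\br\in RM}|\bu-\br|_W\lesssim|\bu|_X$. This recovers \cite[Theorems 5.2 and 5.6]{ADDLO} for John domains, with the same arbitrary $\tau$ on both sides.
\end{remark}

To have constants that do not depend on the size of $\O$ relative to $Q_0$, we state the remaining inequalities in terms of the norm
\[
\|\bu\|_X=|\bu|_X+\ell_0^{\beta-s}\|\bu\|_{L^p(Q_0)}.
\]
By \eqref{eq:affine} and \eqref{eq:analysis},
\begin{equation}\label{eq:root}
\sum_{t\in\Gamma}k_t(|A_t|+|b_t|)^p\lesssim\|\bu\|_X^p,\qquad\|\bu-P_{t_0}\bu\|_X\lesssim|\bu|_X.
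\end{equation}
In particular, any bound by $\|\bu\|_X$ gives a bound by $|\bu|_X$ modulo $RM$.

\begin{theorem}\label{thm:weights}
Let $\O$ be a bounded domain with a $K$-separating tree, let $0\le w\le1$ be measurable, and put ${\rm d}\nu=\delta^{p\gamma}w\dx$. The weighted Korn inequality
\begin{equation}\label{eq:weightedKorn}
\|G\bu\|_{L^p(w\dx)}\le C_w\|\bu\|_X\qquad\forall\bu\in W^{s,p}_{loc}(\O)^n
\end{equation}
holds if and only if
\[
H_0:=\sup_{a:\,\nu(W_a)>0}\Big(\frac1{\nu(W_a)}\sum_{t\succeq a}\sigma_t\nu(W_t)^{p'}\Big)^{1/p'}<\infty.
\]
The best constant satisfies $1+C_w\approx1+H_0$.
\end{theorem}

\begin{proof}
By \eqref{eq:hardy_a}, $H_0$ is comparable to the norm of $\theta\mapsto\sum_t\theta_t\one_{W_t}$ with values in $L^p(\nu)$. Then \eqref{eq:omega}, \eqref{eq:rotation} and \eqref{eq:root} give $C_w\lesssim1+H_0$. Conversely, fix a skew-symmetric matrix $E$ with $|E|=1$, and let $\bh$ be the field of Lemma \ref{lem:synthesis} with $M_t=\theta_tE$. That lemma and \eqref{eq:rotation} give
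\[
\Big\|\sum_t\theta_t\one_{W_t}\Big\|_{L^p(\nu)}\lesssim\|G\bh\|_{L^p(w\dx)}+\|\theta\|\lesssim(1+C_w)\|\theta\|.\qedhere
\]
\end{proof}

\begin{remark}
For $w=1$, the term $t=a$ alone gives $\sum_{u\succeq a}k_u\lesssim H_0^pk_a$. Then the edge-lengths decay geometrically along every branch, and $\O$ is a John domain. For $s=1$ and $\beta=0$ this agrees with \cite{JK2}.
\end{remark}

We now turn to the main result. Let $\mu$ be a finite Borel measure on $\O$, and let $C_\mu\in[0,\infty]$ be the best constant in the Korn--Poincar\'e inequality
\begin{equation}\label{eq:KP}
\|\bu\|_{L^q(\mu)}\le C_\mu\|\bu\|_X\qquad\forall\bu\in C^\infty(\O)^n.
\end{equation}
A general measure may be too singular inside a single cube. To account for this, let $L$ be the least constant such that
\begin{equation}\label{eq:L}
\|f\|_{L^q(Q_t,\mu)}\le L\|f\|_t\qquad\text{for all }t\in\Gamma\text{ and }f\in C^\infty(B_t).
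\end{equation}
This is the usual scalar trace inequality on a ball \cite{Maz}, and it does not involve the shape of $\O$.

\begin{theorem}\label{thm:KP}
Let $\O\subset\R^n$ be a bounded domain with a $K$-separating tree, in particular any bounded Gromov hyperbolic domain. Let $0<s\le1$ and $1<p\le q<\infty$. For every finite Borel measure $\mu$ on $\O$,
\[
C_\mu\approx L+H_1+H_2+H_3,
\]
where the $H_i$ are given by \eqref{eq:H1}--\eqref{eq:H3} and \eqref{eq:k}, and $H_3=0$ if $p\le2$. If $\mu$ is absolutely continuous, the upper bound is valid for all $\bu\in W^{s,p}_{loc}(\O)^n$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:tree}, it suffices to prove that $C_\mu\approx L+\|T_0\|+\|T_1\|$.

For the upper bound we use \eqref{eq:telescope}. Since $p\le q$, the $L^q(\mu)$ norm of the first sum is at most $L(\sum_t\|\bu-P_t\bu\|_t^p)^{1/p}\lesssim L|\bu|_X$, up to a dimensional factor. Each component of the second sum is obtained by applying $T_0$ to the entries of $b_t$, and components of $T_1$ to the entries of $A_t$. By \eqref{eq:root}, its norm is $\lesssim(\|T_0\|+\|T_1\|)\|\bu\|_X$. If $\mu$ is absolutely continuous, then \eqref{eq:L} extends to $W^{s,p}(B_t)$ by density and Fatou's lemma, so smoothness is not needed.

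For the lower bound we use three families of test fields. All of them are smooth and bounded, and have bounded gradient. Let ${\bf e}$ be a unit vector.

First, take $\bu=\zeta f{\bf e}$, where $\zeta$ is as in \eqref{eq:cutoff}, smooth, and equal to $1$ on $Q_t$. Then $\|\bu\|_X\lesssim\|f\|_t$, and hence $L\lesssim C_\mu$.

Next, given a finitely supported $\theta$, take
\begin{equation}\label{eq:test0}
\bu=\sum_t|\theta_t|\ell_t(\varphi_t+\chi_t){\bf e}.
\end{equation}
Since $\varphi_t+\chi_t\ge\one_{W_t}$, we have $|\bu|\ge T_0|\theta|$. With $F=\sum_t|\theta_t|\one_{3KQ_t}$, we have $|\nabla\bu|\lesssim F$ in $\O$. Property (1) of the tree gives $|\bu|\lesssim\ell_0F$ on $Q_0$. By Lemma \ref{lem:basic}, $\|\bu\|_X\lesssim\|\theta\|$, and so $\|T_0\|\lesssim C_\mu$.

Finally, for $E$ in the standard basis of the skew-symmetric matrices, take
\begin{equation}\label{eq:test1}
\bh_E=\sum_t\theta_t\varphi_tE(x-x_t).
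\end{equation}
This field vanishes on $Q_0$, so $\|\bh_E\|_X\lesssim\|\theta\|$ by Lemma \ref{lem:synthesis}. Moreover $|\bh_E-ET_1\theta|\lesssim T_0|\theta|$. Since $\sum_E|Ez|^2=(n-1)|z|^2$ for $z\in\R^n$, we get
\[
|T_1\theta|\lesssim\sum_E|\bh_E|+T_0|\theta|.
\]
Therefore $\|T_1\|\lesssim C_\mu$.
\end{proof}

\begin{remark}\label{rem:L}
Suppose that $\mu$ has a density whose values on each Whitney cube are uniformly comparable, and that $n/p-n/q\le s$. The Sobolev inequality on balls gives
\[
L\lesssim\sup_t\mu(Q_t)^{1/q}\ell_t^{s-\beta-n/p}\le H_1,
\]
so $L$ can be omitted. This covers Lebesgue measure and all integrable powers of $\delta$. Also, if $\mu\ge c\dx$ on $Q_0$ for some $c>0$, then \eqref{eq:KP} is equivalent to $\inf_{\br\in RM}\|\bu-\br\|_{L^q(\mu)}\le C|\bu|_X$, by \eqref{eq:root} and the equivalence of norms on $RM$.
\end{remark}

The upper bound did not use that the matrices $A_t$ are skew-symmetric. For this reason the same criterion applies to finite deformations.

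\begin{corollary}
In the setting of Theorem \ref{thm:KP}, let $s=1$. For every $\by\in C^\infty(\O)^n$,
\begin{equation}\label{eq:nonlinear}
\inf_{R\in SO(n),\,b\in\R^n}\|\by-Rx-b\|_{L^q(\mu)}\le C\|\delta^\beta\dist(\nabla\by,SO(n))\|_{L^p(\O)},
\end{equation}
with $C\lesssim L+H_1+H_2+H_3$. Conversely, if $\mu\ge c\dx$ on $Q_0$ for some $c>0$ and \eqref{eq:nonlinear} holds with a finite $C$, then $L+H_1+H_2+H_3<\infty$.
\end{corollary}

\begin{proof}
The geometric rigidity estimate on balls (\cite{FJM}, and \cite{CS} for $p\ne2$) and the Poincar\'e inequality give maps $\by_t=R_tx+d_t$, with $R_t\in SO(n)$, such that
\[
\|\by-\by_t\|_t\lesssim\ell_t^\beta\|\dist(\nabla\by,SO(n))\|_{L^p(B_t)}.
\]
Use $\by_t$ in place of $P_t\bu$ in \eqref{eq:coeff}, \eqref{eq:telescope} and \eqref{eq:chain}. The proof of the upper bound in Theorem \ref{thm:KP} then estimates $\by-\by_{t_0}$.

Conversely, let $\bu$ be smooth and bounded, with bounded gradient, and take $\by=x+\lambda\bu$. The right-hand side of \eqref{eq:nonlinear} is at most $C\lambda|\bu|_X+O(\lambda^2)$. For almost optimal $R_\lambda$ and $b_\lambda$, the affine maps $((R_\lambda-I)x+b_\lambda)/\lambda$ are bounded in $L^q(Q_0)$. As $\lambda\to0$, a subsequence converges to some $\br\in RM$, and $\|\bu-\br\|_{L^q(\mu)}\le C|\bu|_X$. By Remark \ref{rem:L}, \eqref{eq:KP} holds for all the test fields used in the proof of Theorem \ref{thm:KP}.
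\end{proof}

\section{The traction problem and the divergence equation}\label{sec:applications}

In this section $s=1$, $\beta=0$ and $\mu$ is Lebesgue measure. Let $\mathcal E(\O)$ be the Hilbert space of fields $\bu\in L^2(\O)^n$ with $\varepsilon(\bu)\in L^2(\O)^{n\times n}$. It is contained in $W^{1,2}_{loc}(\O)^n$. Let $\mathbb C$ be a bounded, symmetric and uniformly positive elasticity tensor. Given ${\bf f}\in L^2(\O)^n$ orthogonal to $RM$, the traction problem asks for $\bu\in\mathcal E(\O)$ such that
\begin{equation}\label{eq:traction}
\int_\O\mathbb C\varepsilon(\bu):\varepsilon(\bv)\dx=\int_\O{\bf f}\cdot\bv\dx\qquad\forall\bv\in\mathcal E(\O).
\end{equation}
For $p=q=2$, the quantity $H_1(a)^2+H_2(a)^2$ is
\[
M(a)=\frac1{|W_a|}\sum_{t\succeq a}\frac{(\ell_t+|c_t-x_t|)^2|W_t|^2}{\ell_t^n}+\frac1{I_a}\sum_{t\succeq a}\frac{I_t^2}{\ell_t^n}.
\]

\begin{theorem}\label{thm:traction}
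Let $\O\subset\R^n$ be a bounded domain with a $K$-separating tree. The following are equivalent:
\begin{enumerate}
\item problem \eqref{eq:traction} is solvable for every ${\bf f}\in L^2(\O)^n$ orthogonal to $RM$;
\item inequality \eqref{eq:KP2} holds on $\mathcal E(\O)$;
\item $\sup_aM(a)<\infty$.
\end{enumerate}
The best constant in $\|\bu\|_{L^2(\O)}\le C(\|\varepsilon(\bu)\|_{L^2(\O)}+\ell_0^{-1}\|\bu\|_{L^2(Q_0)})$ satisfies $C^2\approx\sup_aM(a)$. For simply connected planar domains, with the tree of Theorem \ref{thm:separating}, the comparison constants are absolute. Finally, the embedding $\mathcal E(\O)\subset L^2(\O)^n$ is compact, that is, the spectrum of the traction problem is discrete, if and only if $M(a)\to0$ as $\ell_a\to0$.
\end{theorem}

\begin{proof}
The Lax--Milgram lemma shows that (2) implies (1). If (1) holds, the set of $\bv\in\mathcal E(\O)$ orthogonal to $RM$ with $\|\varepsilon(\bv)\|_2\le1$ is weakly bounded in $L^2$. Hence it is bounded, which is (2). The equivalence with (3) and the estimate of the constant follow from Theorem \ref{thm:KP} and Remark \ref{rem:L}.

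It remains to discuss compactness. Each generation of the tree is finite, and so is each set $\{a:\ell_a\ge c\}$. Thus $\ell_a\to0$ if and only if the generation of $a$ tends to infinity.

Suppose that $M(a)\to0$. The first sum in \eqref{eq:telescope} defines a compact operator from $\mathcal E(\O)$ to $L^2$, by Rellich's theorem and the bound $\|\bu-P_t\bu\|_{L^2(Q_t)}\lesssim\ell_t\|\varepsilon(\bu)\|_{L^2(B_t)}$. In the second sum, the generations before the $N$-th give an operator of finite rank. The remainder is an orthogonal sum over the subtrees rooted in generation $N$. By Theorem \ref{thm:tree}, applied to each subtree, its norm tends to zero as $N\to\infty$.

Conversely, suppose that the embedding is compact. Then (2) holds by the usual contradiction argument, so the set of $\bu\in\mathcal E(\O)$ with $\|\bu\|_X\le1$ is relatively compact in $L^2$. Since $|W_a|\to0$, the norms $\|\bu\|_{L^2(W_a)}$ tend to zero uniformly on this set. Apply this to \eqref{eq:test0} and \eqref{eq:test1}, with $\theta$ supported in the subtree rooted at $a$. It shows that the norms of $T_0$ and $T_1$ on that subtree tend to zero, and Theorem \ref{thm:tree} gives $M(a)\to0$.
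\end{proof}

\begin{remark}
For the planar cusp $\{(x,y):0<x<1,\ |y|<x^\alpha\}$, $\alpha>1$, one can use a chain along the axis to which subtrees with $W_t\subset KQ_t$ are attached. At distance $r$ from the tip, the cubes of the chain have $\ell_t\approx r^\alpha$, $|W_t|\approx r^{1+\alpha}$, $|c_t-x_t|\approx r$ and $I_t\approx r^{3+\alpha}$. For $\alpha<5$ this gives $M(a)\approx r^{4-2\alpha}$, and we recover the threshold $\alpha=2$ found in \cite{Weck,Naz}.
\end{remark}

On a simply connected planar domain, the equation ${\rm div}\,\bu=f$ is solvable in $W_0^{1,p}$ for all $f\in L^p$ of mean zero only if the domain is John \cite{JK2}. A separating tree tells exactly for which $f$ it is solvable. The sufficiency below follows the decomposition technique of \cite{LG14}.

\begin{theorem}\label{thm:div}
Let $\O$ be a bounded domain with a $K$-separating tree, $1<p<\infty$, and let $f\in L^p(\O)$ have mean zero. Then
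\[
\inf\big(\|\nabla\bu\|_p+\|\bu/\delta\|_p\big)\approx\|f\|_p+\Big(\sum_t|Q_t|^{1-p}\Big|\int_{W_t}f\dx\Big|^p\Big)^{1/p},
\]
where the infimum is over all $\bu\in W_0^{1,p}(\O)^n$ with ${\rm div}\,\bu=f$, and is $\infty$ if there are none. If $\O\subset\R^2$ is simply connected, the term $\|\bu/\delta\|_p$ can be omitted.
\end{theorem}

\begin{proof}
Put $F_t=\int_{W_t}f$. If $\bu$ is a solution, then $\int f\varphi_t=-\int\bu\cdot\nabla\varphi_t$. Since $\delta\lesssim\ell_t$ on $3KQ_t$,
\[
|F_t|\lesssim\int_{\O\cap3KQ_t}\big(|f|+|\bu|/\delta\big)\dx.
\]
Thus $|F_t|/|Q_t|$ is dominated on $Q_t$ by the Hardy--Littlewood maximal function of $(|f|+|\bu|/\delta)\one_\O$. This gives the lower bound for the infimum.

Conversely, with $g_t=\one_{Q_t}/|Q_t|$, we have the locally finite decomposition
\[
f=\sum_t\Big(f\one_{Q_t}-g_t\int_{Q_t}f\Big)+\sum_{t\ne t_0}F_t(g_t-g_{t_p}).
\]
Each $g_t-g_{t_p}$ is a sum of at most $K$ differences $g_v-g_{v'}$ with $v$ and $v'$ neighbors. In this way $f$ is a sum of functions of mean zero, each supported in a ball $B_v$, and each ball is used a bounded number of times. We solve the equation for each of them in $W_0^{1,p}(B_v)^n$ \cite{Bog} and add the solutions. The Poincar\'e inequality on $B_v$ and the bounded overlap give the upper bound.

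The last assertion follows from Hardy's inequality $\|\bu/\delta\|_p\le C_p\|\nabla\bu\|_p$, which holds in $W_0^{1,p}$ of every simply connected planar domain \cite{Lewis}.
\end{proof}

The John condition and the scalar Poincar\'e inequalities are preserved by bi-Lipschitz maps. We finish by showing that the conditions of Theorem \ref{thm:traction} are not. The example is a mobile in which every piece hangs from its centroid.

\begin{theorem}\label{thm:example}
There are a bounded simply connected domain $\O\subset\R^2$ and a bi-Lipschitz homeomorphism $\Phi$ of $\R^2$ such that \eqref{eq:KP2} holds on $\O$ and fails on $\Phi(\O)$.
\end{theorem}

\begin{proof}
We use the complex variable $z=x+iy$. Fix $N\ge2$. Constants $C_N$ may depend on $N$ and on the rooms chosen in Step 1. All other constants are absolute.

\emph{Step 1: the rooms.} For a word $w\in\{-1,1\}^j$ of length $|w|=j\le N$, let $z_w=\sum_{k\le j}w_k4^{-k}$. If $j<N$, denote its two children by $w\pm$, and let $\Lambda_w$ be the graph of
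\[
x\mapsto(-1)^j\dist(x,\{z_{w-},z_w,z_{w+}\}),\qquad z_{w-}\le x\le z_{w+}.
\]
The arcs of $w$ and its descendants lie over the interval of radius $4^{-j}/3$ about $z_w$. These intervals are disjoint for incomparable words, and they avoid the points of all proper ancestors. Since the arcs are $1$-Lipschitz graphs vanishing at their endpoints, the only intersections are $\Lambda_w\cap\Lambda_{w\pm}=\{z_{w\pm}\}$. Note also that distinct words satisfy $|z_w-z_{w'}|\ge4^{-\min\{|w|,|w'|\}}/6$.

Take $0<d<d'$ small. For $j<N$, let the room $D_w$ be the $d$-neighborhood of $\Lambda_w$ in the half-plane $\{(-1)^jy>0\}$. For $j=N$, let $D_w$ be the half-disc of radius $d'$ centered at $z_w$ in $\{(-1)^Ny>0\}$. We call these half-discs the \emph{leaves}. As parent of the room $D_\emptyset$ we take
\[
D_*=S\cup\big((-d,d)\times[-1,0)\big),\qquad S=(-1,1)\times(-3,-1).
\]
The rooms are disjoint, simply connected Lipschitz domains. Let $\O_w$ be the union of the rooms of $w$ and its descendants, $m=|\O_\emptyset|$, $f_w=(z-z_w)\one_{\O_w}$ and $I_w=\|f_w\|_2^2$.

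If $d\to0$ and then $d'\to0$, normalized area on $\O_\emptyset$ tends to the uniform probability on the points $z_w$ with $|w|=N$. For this measure, $z_w$ is the centroid of its descendants. Hence, for words of length less than $N$, we have in the limit $\|f_w\|_2^2\approx32^{-|w|}$ and $\langle f_w,f_{w'}\rangle=\|f_{w'}\|_2^2$ when $w'$ extends $w$. As $2\cdot32^{-1/2}<1$, the normalized Gram matrix has bounded row sums. The functions $f_w$ with $|w|=N$ have disjoint supports. By continuity, we can therefore fix $d'$ and $d$ so that the leaves have total area at least $m/2$, and
\begin{equation}\label{eq:gram}
I_w\approx32^{-|w|}m\quad(|w|<N),\qquad\Big\|\sum_{|w|\le N}\theta_wf_w\Big\|_2^2\lesssim\sum_{|w|\le N}I_w\theta_w^2.
\end{equation}
For small $\lambda>0$, join each room $D_w$ to its parent by the segment $(z_w-a_w,z_w+a_w)$, where $a_w=\lambda I_w^{1/2}$. The result is a simply connected domain $U_N$.

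\emph{Step 2: an upper bound on $U_N$.} Let $\bu\in\mathcal E(U_N)$. On each room take $\br_w\in RM$ with $\|\bu-\br_w\|_{W^{1,2}(D_w)}\le C_N\|\varepsilon(\bu)\|_{L^2(D_w)}$. Denote the parent of $w$ by $\hat w$, and write
\[
\br_w-\br_{\hat w}=i\theta_w(z-z_w)+b_w,\qquad e_w=\|\varepsilon(\bu)\|_{L^2(D_w\cup D_{\hat w})}.
\]
The Korn inequality holds with an absolute constant on the upper and lower halves of $B(z_w,d)$, and on the disc $B(z_w,a_w)\subset U_N$. Comparing on the small disc, we see that the mean rotations of $\bu$ on the two halves of $B(z_w,d)$ differ by at most $Ce_w/a_w$. They differ from the rotations of $\br_w$ and $\br_{\hat w}$ by at most $C_Ne_w$. So, if $\lambda$ is small,
\[
|\theta_w|\lesssim e_w/a_w.
\]
It follows that $\|\nabla(\bu-\br_w)\|_{L^2(B(z_w,a_w))}\le C_Ne_w$. By the Poincar\'e inequality, the means of $\bu-\br_w$ on the two halves of the small disc differ by at most $C_Ne_w$. By the embedding $W^{1,2}\subset L^4$, the means of $\bu-\br_w$ and $\bu-\br_{\hat w}$ on their respective halves are at most $C_Na_w^{-1/2}e_w$. Thus $|b_w|\le C_N\lambda^{-1/2}e_w$.

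We now telescope $\br_w-\br_*$ and use \eqref{eq:gram}, together with $\|\br_*\|_{L^2(U_N)}\lesssim\|\br_*\|_{L^2(S)}$. The rotations contribute $\lesssim\lambda^{-1}\|\varepsilon(\bu)\|_2$, and the other errors at most $C_N\lambda^{-1/2}\|\varepsilon(\bu)\|_2$. For every sufficiently small $\lambda=\lambda_N$ we obtain
\begin{equation}\label{eq:upperU}
\|\bu\|_{L^2(U_N)}\lesssim\|\bu\|_{L^2(S)}+\lambda^{-1}\|\varepsilon(\bu)\|_{L^2(U_N)}.
\end{equation}

\emph{Step 3: moving the hinges.} Let $\Phi_N(z)=z+g(x)\psi(y)$, where
\[
g(x)=\frac1{10}\sum_{|w|<N}\Big(\frac{4^{-|w|}}{20}-|x-z_w|\Big)_+,\qquad\psi(y)=\min\{1,2(1-|y|)_+\}.
\]
The terms of $g$ have disjoint supports, so $\Phi_N-{\rm id}$ is $\frac14$-Lipschitz. It vanishes outside $(-1,1)^2$ and on the leaves. For $|w|<N$, the point $z_w$ is sent to $z_w'=z_w+4^{-|w|}/200$. Let $\phi_w$ be the product of $\one_{\Phi_N(\O_w)}$ and a cutoff with gradient $\lesssim a_w^{-1}$ that vanishes on $B(z_w',3a_w)$ and equals $1$ outside $B(z_w',6a_w)$. Then $\phi_w$ agrees a.e. with a locally Lipschitz function on $\Phi_N(U_N)$. For small $\lambda$, these discs are disjoint and miss the leaves. Set
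\[
\bu_N=\sum_{|w|<N}4^{|w|}\phi_w\,i(z-z_w').
\]
This field vanishes on $\Phi_N(D_*)$. By symmetry, the mean of ${\rm Im}\,\bu_N$ over the leaves is $-N/200$. Therefore
\begin{equation}\label{eq:lowerU}
\|\bu_N\|_2^2\gtrsim N^2m,\qquad\|\varepsilon(\bu_N)\|_2^2\lesssim\sum_{|w|<N}16^{|w|}a_w^2\approx\lambda^2Nm.
\end{equation}

\emph{Step 4: gluing.} Take $\lambda_N\le10^{-N}$ and rescale $U_N$ by the factor $\lambda_N$. Translate the copies so that the images of the box $[-1,1]\times[-3,1]$ are disjoint, and the images of $S$ lie in the unit square with their top sides on its top side. Let $\O$ be the union of the open unit square and all the copies. It is bounded and simply connected. Rescaling removes the factor $\lambda^{-1}$ from \eqref{eq:upperU}. Summing the squares over $N$ and using \eqref{eq:KP2} on the unit square, we obtain \eqref{eq:KP2} on $\O$.

Let $\Phi$ be the rescaled $\Phi_N$ on the $N$-th box, and the identity elsewhere. It is bi-Lipschitz, since $\Phi-{\rm id}$ is $\frac14$-Lipschitz. The rescaled fields $\bu_N$, extended by zero, belong to $\mathcal E(\Phi(\O))$ and vanish on the unit square. By \eqref{eq:lowerU} they satisfy $\|\bu_N\|_2^2\gtrsim N\|\varepsilon(\bu_N)\|_2^2$. Hence \eqref{eq:KP2} fails on $\Phi(\O)$.
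\end{proof}

\end{document}
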